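\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Which statistics allow negative specific heat in the canonical ensemble?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A system in contact with a thermal bath gains energy when the bath is made hotter. Its kinetic temperature need not follow: Lynden-Bell and polytropic states of the Hamiltonian Mean Field model are known to have negative kinetic specific heat in certain ranges of parameters. We determine for which statistics this can happen. In any dimension, and within a broad class of entropies, the effect is forbidden for all interactions if and only if the distribution is Boltzmannian or of kappa (power-law) type. For every other statistics we construct a translation-invariant pair potential whose global free energy minimum displays it. We also prove that one extra harmonic in the Hamiltonian Mean Field potential produces the effect in Lynden-Bell states arbitrarily close to a Maxwellian.
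\end{abstract}

\maketitle

Thermodynamics offers two ways of assigning a temperature to a gas. One can differentiate the entropy per particle $s$ with respect to the energy per particle $e$, which gives $T=(\partial s/\partial e)^{-1}$, or one can measure the mean square velocity, which gives the kinetic temperature $T_\text{kin}$. With Boltzmann statistics the two agree. The specific heat is then positive in the canonical ensemble, even for long-range interacting (LRI) systems, although for these it may be negative in the microcanonical one \cite{review}. However, LRI systems spend very long times in non-Boltzmannian quasi-stationary states (QSS's). For such states the canonical ensemble still fixes the sign of $de/dT$, but not that of the measurable quantity $c_\text{kin}=de/dT_\text{kin}$.

This was pointed out by Staniscia {\it et al.} \cite{source}. They solved numerically the Lynden-Bell equations \cite{LB} for the Hamiltonian Mean Field (HMF) model \cite{hmf}, and found canonically stable states with $c_\text{kin}<0$. These states are strongly degenerate and lie near the tricritical value $f_0\simeq0.11$ of the initial phase-space density; the phase diagram there was later refined in Ref.~\cite{closer}. For polytropic (Tsallis \cite{tsallis}) states of the same model, Chavanis and Campa found negative $c_\text{kin}$ for indices $0.54<n<3.56$, and positive $c_\text{kin}$ for $n<-1$ \cite{CC1,CC2}. All these results concern particular entropies and the cosine potential. The authors of Ref.~\cite{source} suggested that the phenomenon might extend to all non-Boltzmannian settings.

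In this Letter we settle that question for mean-field systems. The suggestion is correct with exactly one family of exceptions, the kappa distributions, for which no interaction can produce the effect. We further show, on an explicit model, that strong degeneracy is not needed. All results are derived analytically and refer to global minima of the free energy.

We consider $N$ particles of unit mass on a $d$-dimensional torus of side $L$, with Hamiltonian
\begin{equation}
H=\frac12\sum_j p_j^2+\frac1{2N}\sum_{i,j}W(x_i-x_j).
\label{ham}
\end{equation}
The potential $W$ is even and bounded below, and there is no external field. The HMF model has $d=1$, $L=2\pi$ and $W=-\cos x$, up to a constant. For $N\to\infty$, a state is a normalized distribution $f(x,p)$ with density $\rho=\int f\,dp$. Its energy is $e=K+U$, where
\begin{align}
K&=\frac12\int p^2f\,dx\,dp=\nu T_\text{kin},\qquad \nu=\frac d2,\nonumber\\
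U&=\frac12\int W(x-x')\rho(x)\rho(x')\,dx\,dx'.
\end{align}

A statistics is specified by an entropy $s=-\int C(f)\,dx\,dp$. We take $C$ continuous and strictly convex on $[0,f_\text{max})$, differentiable inside, with $C(0)=0$. If $f_\text{max}$ is finite, we require $C'\to\infty$ there and exclude larger values of $f$. Let $(z_-,z_+)$ be the range of $C'$, and let $g$ be the inverse of $C'$, with $g=0$ for $z\le z_-$. The reduced density and pressure are
\begin{align}
r(z)&=\int g(z-p^2/2)\,dp,\nonumber\\
\Pi(z)&=\frac1d\int p^2g(z-p^2/2)\,dp=\int_{-\infty}^z r(z')\,dz'.
\label{rPi}
\end{align}
We assume that $\Pi$ is finite for $z<z_+$, and that $r$ maps $(z_-,z_+)$ onto $(0,\infty)$ with a continuous positive derivative. The class so defined includes:
Boltzmann statistics, $g\propto e^{z/a}$ with $a>0$;
kappa distributions, $g\propto(z_+-z)^{-\kappa}$ with $\kappa>\nu+1$;
compact polytropes, $g\propto(z-z_-)_+^{n-\nu}$ with $n>\nu$;
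Bose-Einstein statistics for $d\le2$;
and Lynden-Bell (Fermi-Dirac) statistics, $g=f_0/(1+e^{-z})$.
The entropy of the last one is $f_0$ times that of Ref.~\cite{source}, a factor which rescales $T$ and does not affect $c_\text{kin}$.

Let us first recall what the canonical ensemble does imply. An equilibrium state is a global minimizer of $F=e-Ts$. Take equilibria at $T_1<T_2$ and use each as a trial state at the other temperature. This gives
\begin{equation}
T_1\Delta s\le\Delta e\le T_2\Delta s,
\label{exch}
\end{equation}
so that $\Delta s\ge0$ and $\Delta e\ge0$. A negative $c_\text{kin}$ therefore requires $T_\text{kin}$ to fall as $T$ rises.

It is convenient to insert an inverse mass $\lambda$, eventually set to $1$, and to define
\begin{equation}
\Phi(\lambda,T)=\inf_f\,[\lambda K+U-Ts].
\end{equation}
This function is concave. The minimization over momenta can be done at fixed $\rho$, as usual \cite{CC1}. By convexity of $C$, the optimum is $f=g(z-\lambda p^2/2T)$, with $z(x)$ fixed by $\rho=\tau r(z)$ and $\tau=(T/\lambda)^\nu$. One is left with
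\begin{equation}
F[\rho]=U[\rho]+T\tau\int\psi(\rho/\tau)\,dx,
\label{F}
\end{equation}
where $\psi(r)=\sup_{z<z_+}[zr-\Pi(z)]$. The function $\psi$ is continuous and strictly convex on $[0,\infty)$, with $\psi(0)=0$ and $\psi'(r(z))=z$. At $\lambda=1$,
\begin{equation}
T_\text{kin}=T\tau\!\int\!\Pi\,dx,\qquad s=\tau\!\int(\nu\Pi-\psi)\,dx.
\label{Tks}
\end{equation}
The derivatives of these two quantities with respect to the local density are $Ty$ and $\nu y-z$, where
\begin{equation}
y(z)=r(z)/r'(z)=r\,\psi''(r)>0.
\end{equation}

Our results are the following.

(A) {\it For Boltzmann and kappa statistics, $T_\text{kin}$ is a strictly increasing function of $T$, whatever the interaction.}

(B) {\it For every other statistics in the class, every $L$ and every sufficiently large $T_0$, there is a piecewise constant potential $W$, with hard walls, such that on an interval around $T_0$ the equilibrium is unique up to translation and reflection, and
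\begin{equation}
de/dT>0>dT_\text{kin}/dT.
\end{equation}
On that interval, $e(T)$ and $T_\text{kin}(T)$ are uniform limits of the corresponding curves for smooth potentials with finitely many harmonics. Unless the statistics is a polytrope, one can also prescribe a negative value for $c_\text{kin}(T_0)$, to any given accuracy.}

(C) {\it Take Lynden-Bell statistics, $d=1$, $L=2\pi$, and
\begin{equation}
W(\theta)=-\cos\theta-J\cos2\theta,\quad J=\tfrac12(1+\alpha\chi_0),
\label{W2}
\end{equation}
with $\chi_0=(2\pi)^{-3/2}/f_0$ and fixed $0<\alpha<1$. For all sufficiently large $f_0$ there is a second-order transition at $T_c=1/2+O(\chi_0)$, and as $T\to T_c^-$}
\begin{equation}
\frac{dT_\text{kin}}{dT}\to-\frac{\alpha}{1-\alpha}+O(\chi_0),\quad
c_\text{kin}\to-\frac1{\alpha\chi_0}+O(1).
\label{resC}
\end{equation}

The derivation of (A) is short. In the Boltzmann case $\Pi=ar$, and $T_\text{kin}=aT$. For a kappa distribution, Eq.~(\ref{rPi}) gives $\Pi=Br^\gamma$, with $B>0$ and $\gamma=1-1/(\kappa-\nu)\in(0,1)$, and $\psi=z_+r-(\kappa-\nu)Br^\gamma$. Setting $\Theta=T^{\kappa/(\kappa-\nu)}$ and $Y=B\int\rho^\gamma dx$, one finds
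\begin{equation}
F=U+z_+T-(\kappa-\nu)\Theta Y,\qquad T_\text{kin}=\Theta Y.
\end{equation}
The exchange of trial states that led to Eq.~(\ref{exch}) now gives $\Delta\Theta\,\Delta Y\ge0$. Hence
\begin{equation}
\frac{T_\text{kin}(T_2)}{T_\text{kin}(T_1)}\ge\left(\frac{T_2}{T_1}\right)^{\kappa/(\kappa-\nu)}>1.
\end{equation}
No property of $U[\rho]$ has been used. The bound thus holds also with external fields or many-body forces, and across first-order transitions.

We turn to (B). The idea is to find a rearrangement of mass that raises the entropy while lowering the kinetic energy, and then to design an interaction for which this rearrangement is a soft mode.

Consider regions with reduced chemical potentials $z_i$, and write $r_i=r(z_i)$, $y_i=y(z_i)$. Mass transfers $\eta_i$, with $\sum_i\eta_i=0$, change $T_\text{kin}/T$ and $s$ at first order by
\begin{equation}
\mathcal K(\eta)=\sum_iy_i\eta_i,\qquad \mathcal S(\eta)=\sum_i(\nu y_i-z_i)\eta_i.
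\end{equation}
We claim that, outside case (A), there are three values $z_i$ and a transfer $\xi=(\xi_1,\xi_2,\xi_3)$ such that
\begin{equation}
\mathcal K(\xi)\,\mathcal S(\xi)<0.
\label{opp}
\end{equation}
If $y$ is not an affine function of $z$, choose the $z_i$ so that the vectors $(1,1,1)$, $(z_i)$ and $(y_i)$ are linearly independent. Then $\mathcal K(\xi)$ and $\mathcal S(\xi)$ can be given arbitrary values.

If $y$ is affine, we integrate $r'/r=1/y$; a similar linearity condition is known to single out Tsallis statistics \cite{almeida}. Note that $r$ is an Abel transform of $g$, and so determines it. A constant $y$ gives Boltzmann statistics. Otherwise $y=(z-z_0)/n$ and $r\propto|z-z_0|^n$, on the whole half-line $y>0$ since $r$ is onto. For $n<0$, finiteness of $\Pi$ requires $n<-1$, and we have the kappa distribution with $\kappa=\nu-n$. For $n>0$ we have $z_0=z_-$. The bound $r(z)\le\text{const}\times g(z)(z-z_-)^\nu$, together with $g(z_-)=0$, then forces $n>\nu$. This is a compact polytrope, for which $\mathcal S=(\nu-n)\mathcal K$, so that Eq.~(\ref{opp}) holds for any $\xi$ with $\mathcal K(\xi)\ne0$. This proves the claim.

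Next we make $\xi$ soft in an auxiliary system of five uniform cells. The difficulty is that a soft state could easily be only metastable. To prevent this we add to the three regions two tiny cells, with $r_4=r_5=1$, one of which empties if the mode moves too far in either direction.

Cell $i$ has volume $\omega_iv$, with $\omega=(1,1,1,\epsilon^3,\epsilon^3)$ and $1/\epsilon$ an integer. Set $w=1/\sum_i\omega_ir_i$ and $v=w/T_0^\nu$, and write the masses as
\begin{equation}
m_i=w(\omega_ir_i+\eta_i)\ge0,\qquad\sum_i\eta_i=0.
\end{equation}
Let $h_i=y_i/(\omega_ir_i)$ and $\|\eta\|^2=\sum_ih_i\eta_i^2$. Put $\xi_4=\xi_5=0$, normalize $\|\xi\|=1$, and define $t=\sum_ih_i\xi_i\eta_i$. For $0<\sigma<1$ and $\Lambda>0$ we choose the interaction energy
\begin{align}
\frac{U}{T_0w}&=-\sum_iz_i\eta_i-\frac{1-\sigma}2\,t^2+\Lambda V,\nonumber\\
V&=(\eta_4-\epsilon^2t)^2+(\eta_5+\epsilon^2t)^2.
\label{Ucell}
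\end{align}
At $\lambda=1$ and $T=T_0$, Eq.~(\ref{F}) becomes
\begin{equation}
\frac{F(\eta)-F(0)}{T_0w}=\sum_iD_i(\eta_i)-\frac{1-\sigma}2\,t^2+\Lambda V.
\label{gap}
\end{equation}
Here $D_i(\eta_i)=\omega_i[\psi(r_i+\eta_i/\omega_i)-\psi(r_i)]-z_i\eta_i$ is convex, is positive except at $\eta_i=0$, and has $D_i''(0)=h_i$.

Given $\sigma$, choose $\delta>0$ such that $D_i\ge(1-\sigma/2)h_i\eta_i^2/2$ for $|\eta_i|\le\delta$ and $i\le3$. By convexity, these three functions exceed some $D_*>0$ for $|\eta_i|>\delta$. Neither $\delta$ nor $D_*$ depends on $\epsilon$. Now take $\epsilon\le\sigma^2$ with $2\epsilon^2<D_*$. Finally, take $\Lambda\epsilon^6$ larger than the maximum of $t^2/2$ over all allowed masses.

Then (\ref{gap}) is positive for every $\eta\ne0$, as one sees by distinguishing three cases. If $|t|\ge2\epsilon$, the constraints $\eta_4,\eta_5\ge-\epsilon^3$ give $V\ge\epsilon^6$, and the last term wins. If $|t|<2\epsilon$ and $|\eta_i|>\delta$ for some $i\le3$, then $\sum_iD_i>D_*>t^2/2$. In the remaining case, the Cauchy-Schwarz inequality $t^2\le\sum_{i\le3}h_i\eta_i^2$ bounds (\ref{gap}) from below by $(\sigma/4)\sum_{i\le3}h_i\eta_i^2+D_4+D_5$.

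Thus $\eta=0$ is the unique global minimum. The Hessian of (\ref{gap}) at this point is the quadratic form
\begin{equation}
\mathcal A(\eta)=\sigma t^2+\|\eta-t\xi\|^2+2\Lambda V,
\end{equation}
which is positive definite. By compactness and the implicit function theorem, for $(\lambda,T)$ near $(1,T_0)$ the global minimum remains unique and is continuously differentiable in the parameters. Differentiating the stationarity condition gives $d\eta/dT=\mathcal A^{-1}\mathcal S/T_0$, the inverse being taken on the subspace $\sum_i\eta_i=0$. With $de=T\,ds$, we obtain at $T_0$
\begin{align}
dT_\text{kin}/dT&=w\,\langle\mathcal K,\mathcal A^{-1}\mathcal S\rangle+O(1),\nonumber\\
de/dT&=w\,\langle\mathcal S,\mathcal A^{-1}\mathcal S\rangle+O(1).
\label{resp}
\end{align}
The $O(1)$ terms come from differentiating Eq.~(\ref{Tks}) at fixed masses. They involve only the fixed numbers $r_i$ and the bounded weights $m_i$, and so stay bounded as $\sigma\to0$.

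To evaluate Eq.~(\ref{resp}), let $\mathcal L(\eta)=\sum_il_i\eta_i$ be a linear form with $l_4=l_5$, and use
$\langle\mathcal L,\mathcal A^{-1}\mathcal L\rangle=\max_\eta[2\mathcal L(\eta)-\mathcal A(\eta)]$.
Dropping $V$ gives an upper bound. Restricting $\eta$ to multiples of $\xi+\epsilon^2(0,0,0,1,-1)$, on which $V=0$, gives a lower bound. Together,
\begin{equation}
\frac{\mathcal L(\xi)^2}{\sigma+2y_4\epsilon}\le\langle\mathcal L,\mathcal A^{-1}\mathcal L\rangle\le\frac{\mathcal L(\xi)^2}{\sigma}+\sum_i\frac{l_i^2}{h_i}.
\end{equation}
Since $\epsilon\le\sigma^2$, both bounds equal $\mathcal L(\xi)^2/\sigma+O(1)$, uniformly in $\Lambda$. Applying this to $\mathcal L=\mathcal S$ and $\mathcal L=\mathcal K\pm\mathcal S$ yields
\begin{equation}
\frac{dT_\text{kin}}{dT}=\frac{w\,\mathcal K(\xi)\mathcal S(\xi)}{\sigma}+O(1),\quad
c_\text{kin}=\frac{\mathcal S(\xi)}{\mathcal K(\xi)}+O(\sigma).
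\label{soft}
\end{equation}
By Eq.~(\ref{opp}), both are negative for small $\sigma$, at $T_0$ and hence on an interval around it. When $y$ is not affine, the ratio $\mathcal S(\xi)/\mathcal K(\xi)$ is at our disposal. For a compact polytrope it equals $\nu-n$. As a check, $d=n=1$ gives $-1/2$, the value found at the canonical tricritical index of the HMF model \cite{CC1,CC2}.

We must now realize the cell system with a Hamiltonian of the form (\ref{ham}). Since $\sum_im_i=1$, Eq.~(\ref{Ucell}) can be written as $U=\frac12\sum_{ij}Q_{ij}m_im_j$ with $Q$ symmetric. Split cell $i$ into $N_i=2\omega_i/\epsilon^3\ge2$ subcells, all of volume $\ell^d=\epsilon^3v/2$, labelled by $j=1,\dots,\mathcal N$ and carrying masses $\mu_j$. Add to $U$ the terms
\begin{equation}
\frac{Q_*-Q_{ii}}{2(1-1/N_i)}\sum_{j\in i}\Big(\mu_j-\frac{m_i}{N_i}\Big)^2,\quad Q_*=\max_iQ_{ii}.
\end{equation}
They are non-negative and vanish when each cell is shared equally, which is also the unique optimum for the convex term $\psi$. The minimum of $F$ and its minimizer are thus unchanged, for all $(\lambda,T)$. The gain is that the new $\mathcal N\times\mathcal N$ matrix $\tilde Q$ has a constant diagonal, $\tilde Q_{jj}=Q_*$.

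Take points $X_j$ on the first axis, at abscissae $10^j\ell$, and suppose $L\ge10^{\mathcal N+1}\ell$. As $\ell\propto T_0^{-1/2}$, this is the only place where $T_0$ has to be large. These points form a Sidon set \cite{sidon} in a strong sense. Any combination $\sum_jb_jX_j$ with integers $|b_j|\le3$, not all zero, has length at least $10\ell$. Define
\begin{equation}
W(x)=\tilde Q_{jk}\quad\text{if}\quad|x-X_j+X_k|_\infty\le\ell,
\label{Wcell}
\end{equation}
and $W=+\infty$ elsewhere. The closed boxes in Eq.~(\ref{Wcell}) are disjoint, except for those with $j=k$, which coincide and carry the same value. So $W$ is well defined, even and lower semicontinuous.

Let $\Sigma$ be the support of a probability measure with finite $U$. Then $W$ is finite on all differences of points of $\Sigma$. Putting the origin at a point of $\Sigma$, we can write each $x\in\Sigma$ as $X_j-X_k+\zeta(x)$, with $|\zeta|_\infty\le\ell$. The difference $x-x'$ of two such points has a representation of the same kind. The two expressions for $x-x'$ agree exactly, and not just modulo $L$, because all terms together are shorter than $L$. The Sidon property then has two consequences. First, $|\zeta(x)-\zeta(x')|_\infty\le\ell$, so that all the offsets lie in one cube of side $\ell$. Second, any two labels $(j,k)$ and $(j',k')$ with $j\ne k$ and $j'\ne k'$ satisfy $j=j'$ or $k=k'$. If two labels share one index and differ in the other, every further label must share that same index. So all labels have the same $j$, or all have the same $k$.

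It follows that, up to translation and reflection, $\Sigma$ lies in the cubes of side $\ell$ centred at the $X_j$. On such states $U=\frac12\sum_{jk}\tilde Q_{jk}\mu_j\mu_k$, and by Jensen's inequality the optimal density is uniform in each cube. The pair potential (\ref{Wcell}) therefore has exactly the thermodynamics of the cell system, including Eq.~(\ref{soft}).

The hard walls can be removed. The continuous even potentials $W_b(x)=\min_{x'}[W(x')+b|x-x'|]$ increase to $W$ as $b\to\infty$, so their free energies obey $\Phi_b\le\Phi$. For the opposite bound, fix $(\lambda,T)$ and take states $\rho_b$ within $1/b$ of the infimum. Along a subsequence they converge weakly to a measure $\rho$. For each fixed $b'$ one has $\liminf U_b[\rho_b]\ge U_{b'}[\rho]$, and monotone convergence gives $\liminf U_b[\rho_b]\ge U[\rho]$. The $\psi$ term of Eq.~(\ref{F}) is bounded below, so $U[\rho]$ is finite and $\rho$ is carried by the cubes. Apply Jensen's inequality to the $\psi$ term of $\rho_b$ on slightly enlarged cubes and on their complement, whose mass tends to zero. Letting first $b\to\infty$ and then the enlargement go to zero gives $\liminf\Phi_b\ge\Phi$.

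Hence $\Phi_b\to\Phi$ pointwise. This remains true if $W_b$ is replaced by an even trigonometric polynomial uniformly within $1/b$ of it. Now, the pair $(K,-s)$ of any equilibrium state is a supergradient of $\Phi_b$ at $(1,T)$ \cite{note}. When finite concave functions converge pointwise on an open convex set, their supergradients converge uniformly on compact sets where the limit is differentiable (Theorem 24.5 of Ref.~\cite{rock}). Thus $T_\text{kin}$, $s$ and $e=\Phi_b+Ts$ converge uniformly near $T_0$, which completes the proof of (B). In particular, given any $T_1<T_2$ in that interval, some model with finitely many harmonics has $\Delta e>0$ and $\Delta T_\text{kin}<0$.

The potentials just built are intricate because they have to work for every entropy. For Lynden-Bell statistics, the two-harmonic model (\ref{W2}), of the type introduced in Ref.~\cite{teles}, is sufficient. To prove (C), write $u=2\pi\rho$, denote angular averages by $\langle\cdot\rangle$, and set $u_k=\langle ue^{-ik\theta}\rangle$. The magnetization is $M=|u_1|$. Inverting $r=\sqrt{2\pi}f_0(e^z-e^{2z}/\sqrt2+\dots)$, and dropping terms independent of $u$, we get
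\begin{align}
\frac FT&=\langle\varphi(u)\rangle-\frac{|u_1|^2+J|u_2|^2}{2T},\nonumber\\
\varphi(u)&=u\ln u+\tfrac12\chi u^2+O(\chi^2),\nonumber\\
T_\text{kin}&=T\,\langle u+\tfrac12\chi u^2+O(\chi^2)\rangle,
\label{dilute}
\end{align}
with $\chi=\chi_0/\sqrt{2T}$. The remainders are analytic in $(\chi,u)$ for small $\chi$ and $u$ in a bounded range. A minimizer exists and satisfies
\begin{equation}
\varphi'(u)=\text{const}+T^{-1}\,\text{Re}\,(u_1e^{i\theta}+Ju_2e^{2i\theta}).
\label{EL}
\end{equation}

We first show that all global minimizers tend uniformly to $u=1$ as $(\chi,T,J)$ tends to the point $P=(0,1/2,1/2)$. Since $g'\le g$, one has $r'\le r$. Equation (\ref{EL}) then gives $|\partial_\theta\ln u|\le(1+2J)/T$, so the minimizers form a compact family, bounded away from zero. Any limit $u$ solves Eq.~(\ref{EL}) at $P$, and satisfies $\mathcal B[u]\le\mathcal B[1]=0$, where $\mathcal B[u]=\langle u\ln u\rangle-|u_1|^2-|u_2|^2/2$.

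Here we borrow the tool used by Mun and Rosenzweig \cite{MR} to locate transitions in Boltzmannian models. The Lebedev-Milin inequality \cite{duren} states that $\ln\langle e^q\rangle\le\sum_{k\ge1}k|q_k|^2$ for real $q$ with zero mean. Inserting $q_k=u_k/|k|$ in $\langle u\ln u\rangle\ge\langle uq\rangle-\ln\langle e^q\rangle$ gives
\begin{equation}
\mathcal B[u]\ge\sum_{k\ge3}|u_k|^2/k.
\label{LM}
\end{equation}
Our limit $u$ is therefore a trigonometric polynomial. By Eq.~(\ref{EL}) it is also the exponential of one, and so $u=1$.

Near $P$, the search for global minima is thus a local problem. Rotate the state so that $u_1=M$ is real. The components $|k|\ge2$ of Eq.~(\ref{EL}) have an invertible linearization at $P$ and $u=1$: it multiplies the modes $\pm2$ by $1/2$ and the others by $1$. By the implicit function theorem they determine $u$ uniquely, as an analytic function of $M$ and of the parameters. This solution is even in $\theta$, and the shift $\theta\to\theta+\pi$ changes $M$ into $-M$. The global minima are therefore those of an analytic function of $M^2$,
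\begin{equation}
G(M^2)=A_1M^2+A_2M^4+A_3M^6+\dots
\end{equation}
Let $\varphi_k$ be the $k$-th derivative of $\varphi$ at $u=1$. Up to $O(\chi^2)$, $\varphi_2=1+\chi$, $\varphi_3=-1$ and $\varphi_4=2$. Since $u_2=O(M^2)$ and the higher modes are $O(M^3)$, the free energy to fourth order is
\begin{equation}
\Big(\varphi_2-\frac1{2T}\Big)M^2+\Big(\varphi_2-\frac J{2T}\Big)u_2^2+\varphi_3M^2u_2+\frac{\varphi_4}4M^4.\nonumber
\end{equation}
Eliminating $u_2$, we find
\begin{equation}
A_1=\varphi_2-\frac1{2T},\qquad A_2=\frac14\Big[\varphi_4-\frac{\varphi_3^2}{\varphi_2-J/2T}\Big].
\label{A12}
\end{equation}

Both coefficients vanish at $P$. There $u_2=M^2+O(M^4)$ and $\ln u=\text{const}+2M\cos\theta+M^2\cos2\theta+O(M^3)$, with no higher harmonics in $\ln u$. This gives $u_3=2M^3/3+O(M^5)$, and Eq.~(\ref{LM}) then shows that $A_3\ge4/27$ at $P$. By continuity, $G'''>0$ on a fixed interval of $M^2$ for all parameters near $P$. Whenever $A_2>0$, the function $G$ is then strictly convex on that interval. Its unique minimum is at $M=0$ for $A_1\ge0$, and at $M^2=-A_1/2A_2+O(A_1^2)$ for small negative $A_1$.

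The coefficient $A_1$ vanishes at $T_c=1/2+O(\chi_0)$, with slope $2+O(\chi_0)$. For $J$ as in Eq.~(\ref{W2}), Eq.~(\ref{A12}) gives $A_2(T_c)=(1-\alpha)\chi_0/2+O(\chi_0^2)$, which is positive for large $f_0$. The transition is thus of second order, and
\begin{equation}
\frac{dM^2}{dT}\Big|_{T_c^-}=-\frac2{(1-\alpha)\chi_0}+O(1).
\end{equation}
From Eq.~(\ref{dilute}) and $\langle u^2\rangle=1+2M^2+O(M^4)$, we have at $T_c^-$
\begin{align}
\frac{dT_\text{kin}}{dT}&=1+\Big[\frac{\chi_0}2+O(\chi_0^2)\Big]\frac{dM^2}{dT}+O(\chi_0),\nonumber\\
\frac{de}{dT}&=\frac12\frac{dT_\text{kin}}{dT}-\frac12\frac{dM^2}{dT}.
\end{align}
Substitution gives Eq.~(\ref{resC}). By continuity, $c_\text{kin}<0$ on an interval of temperatures below $T_c$. Note that the distribution differs from a Maxwellian only by a relative amount $O(1/f_0)$, while the slope $dT_\text{kin}/dT$ tends to a finite negative limit, which can be chosen freely through $\alpha$. The price is a narrow window of couplings, of width $\chi_0/2$ to leading order.

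None of these effects relies on ensemble inequivalence. A global minimizer of $e-Ts$ has the largest entropy among all states with its energy. The caloric curves obtained here are therefore also those of the isolated system. As in Ref.~\cite{source}, we have taken the canonical ensemble to mean the minimization of the free energy built on the given entropy. For a semiclassical Fermi or Bose gas, $T$ is then the ordinary temperature of the bath. Whether a reservoir can impose it on a QSS is a separate, dynamical question \cite{closer,bath}, which we have not addressed.

In conclusion, a departure from Boltzmann statistics is necessary for a negative kinetic specific heat in the canonical ensemble, and it is almost sufficient. For Boltzmann statistics, moving particles between dense and dilute regions leaves the kinetic energy unchanged. For kappa distributions it changes kinetic energy and entropy in the same direction. In every other case some transfer changes them in opposite directions, and a suitable pair potential makes the system follow that transfer upon heating. This gives a test that does not depend on the forces: if a mean-field system is observed to cool while absorbing energy along a sequence of canonically stable states, its statistics is neither Boltzmannian nor of kappa type.

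\begin{thebibliography}{99}
\bibitem{note} For continuous $W$, minimizers exist when $z_+=\infty$, since $\psi$ is then superlinear. If $z_+$ is finite and the infimum is not attained, because of condensation, $K$ and $s$ are to be read as limits along a minimizing sequence. These limits also define a supergradient.
\end{thebibliography}

\end{document}
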